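\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\res}{R_{\mathrm{eff}}}
\newcommand{\Past}{\operatorname{Past}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\ind}{\mathbf 1}

\title{An elementary proof of the recurrence transition\\for induced components of the uniform spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the subgraph of $\Z^d$ induced by the vertices of the uniform spanning forest tree that contains the origin. Li, Liu and Peres (2026) proved that $H$ is transient, with finite mean resistance to infinity, when $d=5$, and recurrent when $d\ge6$. We give a short proof of this theorem. It uses only classical qualitative facts about the forest and standard bounds for simple random walk. The main new step is a potential-function bound on the number of long walks in Wilson's algorithm, which replaces both the volume estimate and the diameter estimate in the original proof.
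\end{abstract}

\section{Introduction}
\subsection{Background and related work}
Uniform spanning trees of large boxes in $\Z^d$ converge to the uniform spanning forest, which Pemantle \cite{Pemantle} showed to be disconnected exactly when $d\ge5$. In these dimensions each tree has one end \cite{BLPS}, and by a theorem of Morris \cite{Morris} each tree is recurrent. Lyons, Peres and Sun \cite{LPS} asked what happens when all lattice edges between vertices of a tree are restored. They obtained recurrence for $d\ge8$.

Li, Liu and Peres \cite{LLP} completed the classification. Their proof draws on four earlier results: the resampling theorem of \cite{LPS}, a bound on lengths of loop erasures from the same paper, the lower tail for tree volumes of Barlow and J\'arai \cite{BJ}, and Hutchcroft's tail for the diameter of the tree of a wired vertex \cite{H}. To these they add a cut formula for resistance in infinite graphs, a conditional packing lemma and a loop-counting lemma. The proof below needs none of these results.

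\subsection{Model and main result}
Fix $d\ge5$, and let $F$ be the wired uniform spanning forest of $G=\Z^d$. The \emph{induced component} of a vertex is the subgraph of $G$ induced by the vertex set of its tree in $F$. We denote the induced component of the origin $o$ by $H$. Effective resistance in a graph $J$ with unit conductances is written $\res^J$.

The result to be proved is \cite[Theorem~1.1]{LLP}.
\begin{theorem}[Li, Liu and Peres]\label{thm:main}
If $d=5$, then $\E\res^H(o,\infty)<\infty$, and all induced components are almost surely transient. If $d\ge6$, then all induced components are almost surely recurrent.
\end{theorem}
The paper \cite{LLP} also estimates return probabilities on $H$. We do not treat those estimates.

\subsection{Proof strategy}
For transience we keep the reduction found in \cite{LLP}. Wire $o$ to the boundary, and let $A_o$ be its tree. The mean resistance is then controlled by the number of trees adjacent to $A_o$. We obtain this bound in a finite box, by counting forests with Kirchhoff's formula.

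At scale $R$ one must bound both the number of trees and the probability that $A_o$ extends that far. A single count does both. Run Wilson's algorithm from uniform points of an annulus of radius $R$, and call a walk long if it leaves a larger annulus before it is stopped. Each new tree requires a long walk. Reaching $o$ also requires a long walk, and then costs a further factor $R^{-3}$ in dimension five. So if there are about $N$ long walks, the scale contributes about $N^2R^{-3}$, and any bound $N\le R^{3/2-\varepsilon}$ suffices.

To bound $N$, let $\varphi$ be the probability that the next walk is long. Two independent long walks are identically distributed in a region of volume $O(R^5)$, and each takes nearly $R^2$ steps. By Cauchy--Schwarz they meet with probability not much less than $R^{-1}$. Every long walk therefore lowers $\log\varphi$ by nearly $R^{-1}$ on average, and $N$ cannot be much larger than $R$. To pass from meeting a walk to meeting its loop erasure we use the symmetry argument of Lyons, Peres and Schramm \cite[Section~4]{LPSch}. The general principle that early Wilson branches block later walks is well known; see for instance \cite{Schramm}.

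For recurrence we follow \cite{LLP} in extending a logarithmic profile harmonically from the ray of $o$. Two things shorten the argument. Harmonicity is verified by exchanging a single edge, so no resampling theorem is needed. The profile is indexed by the time of the walk that generates the ray, which makes loop counting unnecessary. Both devices occur in \cite{LLP} for other purposes: edge exchange in Section~2.3, and indexing by walk time in the study of fluctuations in Section~4.3.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the classical inputs and proves the lemmas. Sections~\ref{sec:deletion} and~\ref{sec:long} serve transience, and Section~\ref{sec:ray} serves recurrence. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
\paragraph{General conventions.}
We write $|x|$ for the supremum norm, $Q_n=\{x\in\Z^d:|x|\le n\}$ and $\partial Q_n=\{x\in\Z^d:|x|=n\}$. The letters $c,C$ denote positive constants that depend only on $d$.

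\paragraph{Graphs and walks.}
For a walk $X$, let $\tau_A$ be its first time in $A$, and $\tau_A^+$ its first positive time in $A$. Chronological loop erasure is denoted by $\LE$. Simple random walk on $G$ from $x$ has law $P_x$, kernel $p_k$ and Green function $g=\sum_{k\ge0}p_k$. In $\res^J(o,B)$, the vertices of $J$ that lie in $B$ are identified. For functions on $H$, put
\[
 \mathcal E(u,w)=\sum_{\{x,y\}\in E(H)}(u(x)-u(y))(w(x)-w(y)),\qquad
 \Delta u(x)=\sum_{y\sim_Hx}(u(x)-u(y)).
\]
The capacity $\Cp_H=1/\res^H(o,\infty)$ is the infimum of $\mathcal E(w,w)$ over finitely supported $w$ with $w(o)=1$. It vanishes exactly when $H$ is recurrent \cite[Chapter~2]{LP}.

\paragraph{Paths and forest laws.}
Let $G_n$ be the lattice with $Q_n^c$ identified to one vertex $\star$. Let $F_n$ be a uniform spanning tree of $G_n$. Let $F_n^o$ be uniform among the two-component spanning forests of $G_n$ that separate $o$ from $\star$. By the \emph{trees} of $F_n$ or $F_n^o$ we mean the components left after $\star$ is removed. The tree of $o$ in $F_n^o$ is called $A_o$. It has no edge to $\star$, and every other tree of either forest has exactly one.

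\subsection{Uniform spanning trees and forests}
The following three lemmas contain the results that we quote.

\begin{lemma}[{\cite{Wilson}; \cite[Sections~4--5 and Theorem~10.1]{BLPS}}]\label{lem:forest}
Let $d\ge5$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item On a finite connected graph, begin with a nonempty set of roots. From each vertex in turn, in any order, run a walk until it hits the current set, and add its loop erasure. The result is uniform among spanning forests with one root in each component. On $G$, the same algorithm without roots produces $F$, where a walk that misses the current set is run forever.
\item $F_n$ converges in law to $F$. For each $n$, the two can be coupled so that every edge of $F_n$ inside $Q_n$ belongs to $F$.
\item Almost surely, every tree of $F$ is infinite and has one end.
\end{enumerate}
\end{lemma}

\begin{lemma}[{Kirchhoff; see \cite[Chapter~4]{LP}}]\label{lem:kirchhoff}
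Let $a\ne b$ be vertices of a finite connected graph $J$. Let $Z_1(J)$ be the number of its spanning trees, and $Z_2(J;a,b)$ the number of its two-component spanning forests that separate $a$ from $b$. Then $\res^J(a,b)=Z_2(J;a,b)/Z_1(J)$.
\end{lemma}

\begin{lemma}[{\cite[Chapters~2 and~4]{LL}}]\label{lem:walk}
For $d\ge5$ and $k,r\ge1$,
\[
 p_k(o,o)\le Ck^{-d/2},\qquad g(x,y)\le C(1+|x-y|)^{2-d},\qquad
 P_o\Big(\max_{t\le k}|X_t|>r\Big)\le Ce^{-cr^2/k}.
\]
\end{lemma}

\subsection{Resistance and deletion}\label{sec:deletion}
Our first lemma is a one-sided, finite-volume form of \cite[Lemmas~2.8 and~3.1]{LLP}.

\begin{lemma}[Neighboring trees]\label{lem:deletion}
For $1\le m<n$, let $D_{m,n}$ be the number of trees of $F_n^o$, other than $A_o$, that meet $\partial Q_m$ and are joined to $A_o$ by a lattice edge. Then
\[
 \E\res^H(o,\partial Q_m)\le \res^G(o,\infty)\,\E D_{m,n}.
\]
\end{lemma}
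\begin{proof}
\emph{A fixed graph.} Let $J$ be a connected subgraph of $Q_n$ containing $o$ and a vertex $b\in\partial Q_n$. Among the forests counted by $Z_2(J;o,b)$, let $q$ be the proportion in which the component of $b$ meets $\partial Q_m$. By Wilson's algorithm with roots $o$ and $b$, a walk on $J$ from any vertex of $\partial Q_m$ hits $b$ before $o$ with probability at most $q$. A walk from $o$ to $b$ must cross $\partial Q_m$. Hence, for the walk on $J$,
\[
 \frac1{\res^J(o,b)}=\deg_J(o)P^J_o(\tau_b<\tau_o^+)
 \le q\deg_J(o)P^J_o(\tau_{\partial Q_m}<\tau_o^+)=\frac q{\res^J(o,\partial Q_m)}.
\]
By Lemma~\ref{lem:kirchhoff},
\begin{equation}\label{eq:fixedgraph}
 Z_1(J)\res^J(o,\partial Q_m)\le qZ_2(J;o,b).
\end{equation}

\emph{Summing over graphs.} Let $H_n$ be the lattice subgraph induced by the tree of $o$ in $F_n$. Sort the spanning trees of $G_n$ into classes according to three data: the graph $J=H_n$, the edge $\{b,\star\}$ that attaches it to $\star$, and the edges with no endpoint in $J$. Such a class has $Z_1(J)$ members.

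Take a forest counted by the right side of \eqref{eq:fixedgraph}, and add the edges that specify the class. We obtain a configuration of $F_n^o$ with a marked tree $K$, the one containing $b$. This tree meets $\partial Q_m$, and it is adjacent to $A_o$ because $J$ is connected. The marked configuration determines both the class and the forest, since $J$ is induced by $A_o\cup K$. Summing \eqref{eq:fixedgraph} over classes therefore gives
\[
 Z_1(G_n)\,\E\res^{H_n}(o,\partial Q_m)\le Z_2(G_n;o,\star)\,\E D_{m,n}.
\]
Here $Z_2(G_n;o,\star)/Z_1(G_n)=\res^{G_n}(o,\star)\le\res^G(o,\infty)$. Finally, $H_n\subset H$ in the coupling of Lemma~\ref{lem:forest}(ii), so Rayleigh monotonicity completes the proof.
\end{proof}

\subsection{The trace on the ray}\label{sec:ray}
By one-endedness, each vertex $x$ starts a unique ray in $F$, and the set $\Past(x)$ of vertices whose rays contain $x$ is finite. Let $\gamma=(r_0,r_1,\ldots)$ be the ray from $o$. Let $\mathcal B_j$ be the set of vertices whose rays first meet $\gamma$ at $r_j$. These sets partition $H$, and they are finite because $\mathcal B_j\subset\Past(r_j)$. Put
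\[
 u_j(x)=\PP(x\in\mathcal B_j\mid H,\gamma).
\]
Exchanging the first edge of the ray from $x$ gives the mean-value property at $x$.

\begin{lemma}[Harmonicity]\label{lem:harmonic}
Almost surely, $\Delta u_j=0$ on $H\setminus\gamma$, $u_j(r_i)=\ind_{\{i=j\}}$, and $u_j(x)\to0$ as $|x|\to\infty$.
\end{lemma}
\begin{proof}
The values on $\gamma$ are clear. The decay follows from $u_j(x)\le\PP(\mathcal B_j\not\subset Q_{|x|-1}\mid H,\gamma)$ and the finiteness of $\mathcal B_j$.

\emph{Exchanging an edge.} Fix $x$, a finite set $A\ni x$, and lattice neighbors $y,z\notin A$ of $x$. Let $L(A,y)$ be the cylinder event that the forest restricted to $A$ is connected and $\{x,y\}$ is its only edge leaving $A$. For $F$, this says that $\Past(x)=A$ and that the ray from $x$ steps to $y$. For large $n$, replacing $\{x,y\}$ by $\{x,z\}$ is a bijection between the spanning trees of $G_n$ in $L(A,y)$ and those in $L(A,z)$. Letting $n\to\infty$ on cylinder events, we see that this exchange carries $\PP$ restricted to $L(A,y)$ to $\PP$ restricted to $L(A,z)$.

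\emph{Cancellation.} Let $\psi=\ind_{\mathcal B_j}$, and let $\Psi$ be a bounded measurable function of $(H,\gamma)$. On $L(A,y)$, the condition $x\in H\setminus\gamma$ means that $y\in H$ and $o\notin A$. In that case $\psi$ is constant on $A\cup\{y\}$. Thus
\[
 \E\big[\Psi\ind_{\{x\in H\setminus\gamma\}}\Delta\psi(x)\big]
 =\sum_{A\ni x,\ o\notin A}\ \sum_{\substack{y,z\sim x\\y,z\notin A}}
 \E\big[\Psi\ind_{L(A,y)}\ind_{\{y,z\in H\}}(\psi(y)-\psi(z))\big],
\]
and the sum converges absolutely. The exchange alters no ray that starts outside $A$. It therefore preserves $\gamma$, $\psi(y)$, $\psi(z)$ and the event $\{y,z\in H\}$, and on this event it preserves $H$. Hence the terms indexed by $(A,y,z)$ and $(A,z,y)$ cancel. As $\Psi$ is arbitrary, $\Delta u_j(x)=0$ almost surely on $\{x\in H\setminus\gamma\}$.
\end{proof}

Averaging over $H$ now bounds its capacity in terms of the ray alone.

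\begin{lemma}[Capacity given the ray]\label{lem:capacity}
For every finitely supported sequence $(f_i)_{i\ge0}$ in $[0,1]$ with $f_0=1$, almost surely
\begin{equation}\label{eq:capacity}
 \E[\Cp_H\mid\gamma]\le2d\sum_{i<j}g(r_i,r_j)(f_i-f_j)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $u=\sum_jf_ju_j$ and $0<\varepsilon<1$. By Lemma~\ref{lem:harmonic}, $w=(u-\varepsilon)_+$ has finite support and $w(o)=1-\varepsilon$. Summation by parts gives
\[
 (1-\varepsilon)^2\Cp_H\le\mathcal E(w,w)\le\mathcal E(w,u)
 =\sum_{x\in H}w(x)\Delta u(x)=\sum_i(f_i-\varepsilon)_+\Delta u(r_i).
\]
Letting $\varepsilon\downarrow0$, we get $\Cp_H\le\sum_if_i\Delta u(r_i)$.

Wilson's algorithm, started from $o$ and then from $y$, gives $\PP(y\in\mathcal B_j\mid\gamma)=P_y(\tau_\gamma<\infty,X_{\tau_\gamma}=r_j)$. Summing over the lattice neighbors $y$ of $r_i$ yields
\[
 \E[\Delta u(r_i)\mid\gamma]=\sum_ja_{ij}(f_i-f_j),\qquad
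 a_{ij}=2d\,P_{r_i}(\tau_\gamma^+<\infty,\ X_{\tau_\gamma^+}=r_j).
\]
The array $a_{ij}$ is symmetric by path reversal, and its row sums are at most $2d$. Consequently $\E[\Cp_H\mid\gamma]\le\sum_{i<j}a_{ij}(f_i-f_j)^2$. It remains to note that $a_{ij}\le2d\,g(r_i,r_j)$.
\end{proof}

\subsection{Counting long walks in Wilson's algorithm}\label{sec:long}
In this subsection $d=5$, and $R\ge R_0$ are powers of two, where $R_0$ is a sufficiently large constant. The decimal exponents below are not optimized. Put
\[
 W=\{x:R\le|x|\le2R\},\qquad U=\{x:R/2<|x|<3R\}.
\]
All walks are simple random walks on $\Z^5$, defined for all time and started at a uniform point of $W$. Write $\sigma_X$ for the first exit time of $X$ from $U$. For a set $\Gamma$ with finite complement, call $X$ \emph{long for $\Gamma$} if $X[0,\sigma_X]\cap\Gamma=\varnothing$, and let $\varphi(\Gamma)$ be the probability of this event. One step of Wilson's algorithm replaces $\Gamma$ by
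\[
 \Gamma^X=\Gamma\cup\LE(X[0,\tau_\Gamma]).
\]
The key estimate says that this step decreases $\varphi$ by a definite amount, whatever the shape of $\Gamma$.

\begin{lemma}[One Wilson step]\label{lem:step}
If $\varphi(\Gamma)\ge R^{-6}$, then $\varphi(\Gamma)-\E\varphi(\Gamma^X)\ge cR^{-1.3}\varphi(\Gamma)^2$.
\end{lemma}
\begin{proof}
Write $\varphi=\varphi(\Gamma)$, and let $X,Y$ be independent walks. The left side equals $\PP(B)$, where $B$ is the event that $Y$ is long for $\Gamma$ but not for $\Gamma^X$. In the rest of the proof, ``long'' refers to $\Gamma$.

\emph{Long walks meet.} Let $M=\lfloor R^{1.9}\rfloor$ and $\zeta_X=M\wedge\min\{t:|X_t-X_0|>R/4\}$. Before time $\zeta_X$, the walk is at distance at least $R/4$ from $U^c$. By Lemma~\ref{lem:walk}, $\PP(\zeta_X<M)\le C\exp(-cR^{0.1})\le\varphi/2$. The function
\[
 \mu(v)=\sum_{s\ge0}\PP(s<\zeta_X,\ X_s=v,\ X\text{ is long})
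\]
is therefore supported in $U$ and has total mass at least $M\varphi/2$. Let $E_{st}$ be the event that both walks are long, $s<\zeta_X$, $t<\zeta_Y$ and $X_s=Y_t$. By Cauchy--Schwarz,
\begin{equation}\label{eq:meet}
 \sum_{s,t}\PP(E_{st})=\sum_v\mu(v)^2\ge\frac{M^2\varphi^2}{4|U|}\ge cR^{-1.2}\varphi^2.
\end{equation}

\emph{Meeting the loop erasure.} We claim that
\begin{equation}\label{eq:quarter}
 \PP(B\cap E_{st})\ge\tfrac14\PP(E_{st}).
\end{equation}
Condition on $E_{st}$, $X[0,s]$ and $Y[0,t]$, and write $\LE(X[0,s])=(\ell_0,\ldots,\ell_k)$. The paths $X[s,\sigma_X]$ and $Y[t,\sigma_Y]$ are then independent copies of a walk from $\ell_k$, stopped on leaving $U$ and conditioned to avoid $\Gamma$. Let $i_X$ and $i_Y$ be the least indices $i$ for which they respectively visit $\ell_i$. By symmetry, $i_Y\le i_X$ with probability at least $1/2$.

After $\sigma_X$, the walk $X$ is unconditioned and starts at distance at least $R/4$ from $X[0,s]$. Given both paths up to their exit times, it hits $X[0,s]$ again with probability at most $CMR^{-3}\le1/2$. So with conditional probability at least $1/4$, the walk $X$ visits no $\ell_i$ with $i<i_Y$ after time $s$. When this happens, $\ell_{i_Y}$ is never erased. Since $X$ is long, it is stopped after time $s$, and thus $\ell_{i_Y}\in\Gamma^X$. But $Y$ visits $\ell_{i_Y}$ by time $\sigma_Y$, so $B$ occurs. This proves \eqref{eq:quarter}.

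\emph{There are few intersections.} Let $I=\#\{(s,t):X_s=Y_t\}$, and let $\beta=\sum_vg(o,v)^2$, which is finite by Lemma~\ref{lem:walk}. We recall the standard bound (see \cite{LR} and \cite[Section~5]{LPSch})
\begin{equation}\label{eq:moments}
 \E I^p\le(p!)^2\beta^p\qquad(p=1,2,\ldots).
\end{equation}
Indeed, if $n_X(v)$ counts the visits of $X$ to $v$, then $\E I^p=\sum_{v_1,\ldots,v_p}\big(\E\prod_in_X(v_i)\big)^2$. Ordering the times of the visits gives
\[
 \E\prod_in_X(v_i)\le\sum_{\pi}\E[g(X_0,v_{\pi(1)})]\,g(v_{\pi(1)},v_{\pi(2)})\cdots g(v_{\pi(p-1)},v_{\pi(p)}),
\]
where $\pi$ ranges over permutations. As a function of $(v_1,\ldots,v_p)$, each summand has $\ell^2$ norm at most $\beta^{p/2}$. The triangle inequality gives \eqref{eq:moments}.

Now combine \eqref{eq:meet} and \eqref{eq:quarter}, and apply \eqref{eq:moments} with $p=141$ on the event $\{I>R^{0.1}\}$:
\[
 cR^{-1.2}\varphi^2\le\sum_{s,t}\PP(B\cap E_{st})\le\E[I\ind_B]\le R^{0.1}\PP(B)+CR^{-14}.
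\]
The left side is at least $cR^{-13.2}$, so the last term can be absorbed when $R_0$ is large.
\end{proof}

We iterate this estimate. Given $\Gamma_0$ with finite complement and independent walks $X^1,X^2,\ldots$, put $\Gamma_k=(\Gamma_{k-1})^{X^k}$. Let $N$ be the number of $k\ge1$ for which $X^k$ is long for $\Gamma_{k-1}$.

\begin{lemma}[Number of long walks]\label{lem:count}
Uniformly in $\Gamma_0$, we have $\E N\le\Lambda:=CR^{1.3}\log R$.
\end{lemma}
\begin{proof}
Let $\varphi_k=\varphi(\Gamma_k)$ and $\delta=R^{-6}$. The sequence $\varphi_k$ is nonincreasing, and $\E N=\sum_{k\ge0}\E\varphi_k$. On $\{\varphi_k\ge\delta\}$, Lemma~\ref{lem:step} gives
\[
 \E\left[\log\frac{\varphi_k+\delta}{\varphi_{k+1}+\delta}\,\middle|\,\Gamma_k\right]
 \ge\frac{\varphi_k-\E[\varphi_{k+1}\mid\Gamma_k]}{2\varphi_k}\ge cR^{-1.3}\varphi_k.
\]
These logarithms are nonnegative, and their sum over $k$ is at most $\log(1+R^6)$. Hence $\sum_k\E[\varphi_k;\varphi_k\ge\delta]\le CR^{1.3}\log R$.

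A long walk cannot start where an earlier walk started, so $\E\varphi_k\le(1-1/|W|)^k$. Splitting at $k=R^6$ and using $|W|\le CR^5$, we get $\sum_k\E[\varphi_k;\varphi_k<\delta]\le1+|W|e^{-R^6/|W|}\le C$.
\end{proof}

The same count controls the number of trees and the extent of $A_o$ together.

\begin{lemma}[One scale]\label{lem:scale}
Let $n\ge3R$, and let $K_R$ be the number of trees of $F_n^o$, other than $A_o$, that meet $W$. Then
\[
 \E\big[K_R\ind_{\{A_o\cap\partial Q_R\ne\varnothing\}}\big]\le CR^{-1/3}.
\]
\end{lemma}
\begin{proof}
Take $\Gamma_0=\{o\}\cup Q_n^c$. Almost surely every vertex of $W$ is the start of some $X^k$. By Lemma~\ref{lem:forest}(i), the walks $X^k$ thus generate the paths of $F_n^o$ from all vertices of $W$ to the roots.

Let $a_k$ indicate that $X^k$ is long for $\Gamma_{k-1}$, and let $z_k$ indicate that it first hits $\Gamma_{k-1}$ at $o$. Put $N_o=\sum_kz_k$. Up to its exit time from $U$, a walk stays in $Q_{3R}\setminus\{o\}$. So every walk that is stopped at $o$ or in $Q_n^c$ is long. For each tree counted by $K_R$, its edge to $\star$ is created by a walk stopped in $Q_n^c$, and each walk creates at most one such edge. Therefore $K_R\le N$. Likewise, if $A_o$ meets $\partial Q_R\subset W$, then $N_o\ge1$. It suffices to bound $\E[NN_o]$.

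A walk exits $U$ at distance at least $R/2$ from $o$. By the strong Markov property and Lemma~\ref{lem:walk},
\[
 \E[z_k\mid X^1,\ldots,X^{k-1}]\le CR^{-3}\varphi(\Gamma_{k-1}).
\]
Lemma~\ref{lem:count} holds for every initial set, in particular for $\Gamma_k$. Given the first $k$ walks, the conditional means of $\sum_{j>k}a_j$ and $\sum_{j>k}z_j$ are therefore at most $\Lambda$ and $CR^{-3}\Lambda$, for every $k\ge0$. Since $z_k\le a_k$,
\[
 NN_o=\sum_kz_k\Big(1+\sum_{j>k}a_j\Big)+\sum_ka_k\sum_{j>k}z_j.
\]
Taking expectations gives $\E[NN_o]\le CR^{-3}\Lambda(1+2\Lambda)\le CR^{-0.4}\log^2R\le CR^{-1/3}$.
\end{proof}

\section{Recurrence and transience}\label{sec:proof}
It remains to sum over scales in dimension five, and to choose a profile in higher dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation invariance and countability, it is enough to treat $H$.

\emph{Transience for $d=5$.} Let $m\ge2R_0$ be a power of two, let $n=2m$, and put $\rho=\max_{x\in A_o}|x|$. Every tree adjacent to $A_o$ meets $Q_{\rho+1}$. If $\rho<R_0$, it follows that $D_{m,n}\le|Q_{R_0}|$.

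Otherwise, let $R$ be the largest power of two not exceeding $\rho\wedge(m/2)$. Then $A_o$ meets $\partial Q_R$. Either $2R=m$ or $\rho<2R<m$, and in both cases every tree counted by $D_{m,n}$ meets $\partial Q_{2R}$. Thus, summing over powers of two,
\[
 D_{m,n}\le|Q_{R_0}|+\sum_{R_0\le R\le m/2}K_R\ind_{\{A_o\cap\partial Q_R\ne\varnothing\}}.
\]
By Lemma~\ref{lem:scale}, $\E D_{m,n}$ is bounded uniformly in $m$. By Lemma~\ref{lem:deletion}, so is $\E\res^H(o,\partial Q_m)$. Monotone convergence gives $\E\res^H(o,\infty)<\infty$, and in particular $H$ is almost surely transient.

\emph{Recurrence for $d\ge6$.} Realize $\gamma$ as $\LE(S)$, where $S$ is the first walk in Wilson's algorithm. Let $t_i$ be the time of the first visit of $S$ to $r_i$. These times are distinct, and $t_0=0$. For an integer $M\ge3$, put
\[
 h(s)=\left(1-\frac{\log(s+1)}{\log M}\right)_+,\qquad f_i=h(t_i).
\]
The sequence $(f_i)$ is finitely supported with $f_0=1$. It is random, but has only countably many possible values, so \eqref{eq:capacity} holds for it almost surely. Enlarging the sum in \eqref{eq:capacity} to all pairs of walk times, we obtain
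\[
 \E\Cp_H\le2d\sum_{s\ge0}\sum_{k\ge1}(h(s)-h(s+k))^2\,\E g(S_s,S_{s+k}).
\]
Since $d\ge6$, Lemma~\ref{lem:walk} gives $\E g(S_s,S_{s+k})=\sum_{l\ge k}p_l(o,o)\le Ck^{-2}$. The function $x^{-1}\log(1+x)$ is decreasing, so comparison with an integral yields
\[
 \E\Cp_H\le\frac C{\log^2M}\sum_{s<M}\sum_{k\ge1}\frac1{k^2}\log^2\Big(1+\frac k{s+1}\Big)
 \le\frac C{\log^2M}\sum_{s<M}\frac1{s+1}\int_0^\infty\frac{\log^2(1+x)}{x^2}\,dx
 \le\frac C{\log M}.
\]
Letting $M\to\infty$ shows that $\Cp_H=0$ almost surely, so $H$ is recurrent.
\end{proof}

\section{Open questions}
\begin{enumerate}[leftmargin=*]
\item In the analogue of Lemma~\ref{lem:count} for $d\ge5$, is $\E N\le CR^{d-4}$ uniformly in $\Gamma_0$? Such a bound would give a new proof of the sharp upper bounds on mean box resistance in dimensions six and seven \cite[Lemma~3.1]{LLP}.
\item Can the return exponents of \cite[Theorem~1.2]{LLP} also be derived without the estimates of \cite{BJ,H}?
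\end{enumerate}

\end{document}
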